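\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\n}{\boldsymbol{n}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\On}{\mathcal{O}_{\n}}

\title{A short proof of the approximate sampling formulas\\ for finite-alleles models of mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the coalescent with a general mutation matrix, the probability of a sample is not known in closed form. Bhaskar, Kamm and Song gave its leading term for small mutation rates when the sample has at most three alleles, or has four alleles among which mutation is reversible. This paper gives a short proof of their formulas. The rescaled leading coefficient is a harmonic function for the deletion of a random individual. Once the parent-independent formula is subtracted, its boundary values are covariances, and these can be matched one pair of alleles at a time. No combinatorial sum has to be evaluated. In the four-allele case the answer is the parent-independent formula with six correction terms.
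\end{abstract}

\section{Introduction}

Likelihood methods in population genetics require the probability that a random sample has a given allelic configuration. Under Kingman's coalescent \cite{Kin}, this probability is explicit for the infinite-alleles model \cite{Ewe} and for parent-independent mutation among finitely many alleles \cite{Wri}. For a general mutation matrix $\bP$, one can instead expand it in the mutation rate $\theta$. A sample $\n$ with $d$ distinct alleles has probability
\begin{equation}\label{eq:expansion}
q(\n)=\theta^{d-1}Q(\n)+O(\theta^{d})\qquad(\theta\to0),
\end{equation}
and the problem is to find $Q(\n)$.

Jenkins and Song \cite{JS} found $Q(\n)$ for $d\le3$ by analyzing genealogies with at most two mutations. Related work treats nested mutations \cite{HW} and variable population size \cite{JMS}. Bhaskar, Kamm and Song \cite{BKS} rederived the formulas for $d\le 3$ and settled the case $d=4$ when $\bP$ is reversible on the observed alleles. They represent $Q(\n)$ by an urn process and sum over the state of the urn when the first color disappears. The resulting multiple sums are evaluated by inclusion--exclusion, hypergeometric moments and three binomial summation identities. We know of no other proof for $d=4$. For $d\le2$, Burden and Griffiths \cite{BG} give both a coalescent proof and a direct induction from the sampling recursion.

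Here we prove all of these formulas for $Q(\n)$ by one argument. We regard the recursion for $Q$ as a boundary value problem, and ask only how its solution differs from the parent-independent formula of \cite[Theorem 6.3]{JS}. On the boundary, the difference is a covariance, and hence a sum over pairs of alleles. A single function of two integers then extends the term of each pair to the interior, for three and four alleles alike. What remains of each theorem is to set one coordinate equal to zero and compare.

Several ingredients come from earlier work. The rescaling of $Q$ and the one-step recursion in Lemma~\ref{lem:rec} are from \cite{BKS}, as are the martingale property of allele proportions and the plan of passing from $d-1$ alleles to $d$. The function $g$ below is, up to normalization, the nested-mutation term of \cite{JS}, and the three-allele correction is implicit in their formula as displayed in \cite[equation (3)]{JMS}. The new steps are the covariance form of the boundary values and the harmonic functions that match it, which lead to the six-term formula of Theorem~\ref{thm:4}. Everything we use is proved below, apart from the standard recursion \eqref{eq:q}.

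Section~\ref{sec:model} fixes the model and notation. The formulas are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:vanish} discusses cases in which the corrections vanish, and the Appendix checks the one identity that the proof needs.

\section{Model and notation}\label{sec:model}

The genealogy of the sample is Kingman's coalescent, and mutations fall on its branches at rate $\theta/2$. A mutation changes allele $i\in[K]=\{1,\dots,K\}$ to allele $j$ with probability $P_{ij}$. The matrix $\bP$ is ergodic, with stationary distribution $(\pi_1,\dots,\pi_K)$. It is \emph{reversible on} $\cO\subseteq[K]$ if $\pi_iP_{ij}=\pi_jP_{ji}$ for all $i,j\in\cO$.

\begin{definition}[$\n$ and $\On$, a sample and its alleles]
A configuration is a nonzero vector $\n=(n_1,\dots,n_K)$ of allele counts. Its size is $n=\sum_in_i$, and its set of observed alleles is $\On=\{i:n_i>0\}$. We write $\e_i$ for the $i$th unit vector and put $n_A=\sum_{i\in A}n_i$.
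\end{definition}

Let $q(\n)$ be the stationary probability of one ordered sample with configuration $\n$. Then $q(\e_i)=\pi_i$. For $n\ge2$, conditioning on the most recent event in the genealogy gives the standard recursion \cite{GT}
\begin{equation}\label{eq:q}
n(n-1+\theta)\,q(\n)=\sum_{l\in\On}n_l(n_l-1)\,q(\n-\e_l)
+\theta\sum_{l\in\On}\sum_{j\in[K]}n_lP_{jl}\,q(\n-\e_l+\e_j).
\end{equation}
We define $Q(\n)$ by \eqref{eq:expansion} with $d=|\On|$. Lemma~\ref{lem:rec} shows that this expansion always exists. Following \cite{BKS}, we write
\[
Q(\n)=\Lambda(\n)R(\n),\qquad \Lambda(\n)=\frac{\prod_{i\in\On}(n_i-1)!}{(n-1)!}.
\]

\begin{definition}[$S_{\cO}$, the parent-independent formula]
For $\On\subseteq\cO\subseteq[K]$, let
\[
S_{\cO}(\n)=\sum_{i\in\cO}\frac{n_i}{n}\,\pi_i\prod_{k\in\cO\setminus\{i\}}P_{ik}.
\]
\end{definition}

\begin{definition}[$g$, the correction function]
Let $H_k=1+\frac12+\dots+\frac1k$, with $H_0=0$. For $1\le r\le n-2$ and $s=n-r$, let
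\begin{equation}\label{eq:g}
g_n(r)=\frac1{s(s-1)}\Big[1+\frac rn-\frac{2r}{s+1}\,(H_n-H_{r-1})\Big].
\end{equation}
For $n\ge2$, the end values are $g_n(0)=\dfrac1{n(n+1)}$ and $g_n(n-1)=0$.
\end{definition}

\section{The closed-form results for $Q(\n)$}\label{sec:results}

In this section $\cO=\On$, and all allele indices range over $\cO$. The statements in \cite{BKS} assume that $\bP$ is irreducible on $\cO$. That assumption serves to make $Q(\n)$ nonzero, and the formulas hold without it.

\begin{theorem}\label{thm:2}
If $|\cO|\le2$, then $R(\n)=S_{\cO}(\n)$.
\end{theorem}

\begin{theorem}\label{thm:3}
If $|\cO|=3$, then
\begin{equation}\label{eq:3}
R(\n)=S_{\cO}(\n)-\sum_{i<j}(\pi_iP_{ij}-\pi_jP_{ji})(P_{ik}-P_{jk})\,n_in_j\,g_n(n_k),
\end{equation}
where $k$ denotes the allele of $\cO$ other than $i$ and $j$.
\end{theorem}

\begin{corollary}\label{cor:3}
If $|\cO|=3$ and $\bP$ is reversible on $\cO$, then $R(\n)=S_{\cO}(\n)$.
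\end{corollary}

\begin{theorem}\label{thm:4}
If $|\cO|=4$ and $\bP$ is reversible on $\cO$, then
\begin{equation}\label{eq:4}
R(\n)=S_{\cO}(\n)-\sum_{i<j}c_{ij}\,n_in_j\big[g_n(n_k)+g_n(n_l)-g_n(n_k+n_l)\big],
\end{equation}
where $\{k,l\}=\cO\setminus\{i,j\}$ and $c_{ij}=\pi_iP_{ij}(P_{ik}-P_{jk})(P_{il}-P_{jl})$.
\end{theorem}

Regrouping the terms gives the expressions stated in \cite{BKS}. To display them, we abbreviate a combination that occurs in each one. With $s=n-r$, put
\begin{equation}\label{eq:T}
T(r)=\frac{2}{ns(s-1)}-\frac{2(H_n-H_{r-1})}{(s+1)s(s-1)},
\qquad\text{so that}\qquad g_n(r)=\frac1{n(s-1)}+rT(r).
\end{equation}

\begin{corollary}[the form given by Bhaskar, Kamm and Song]\label{cor:BKS}
If $|\cO|=3$, then
\begin{equation}\label{eq:BKS3}
Q(\n)=\Lambda(\n)\sum_{i,j,k\ \mathrm{distinct}}\big[\pi_jP_{ji}P_{jk}\,\alpha_{ijk}+\pi_kP_{kj}P_{ji}\,\beta_{ijk}\big],
\end{equation}
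where
\begin{align*}
\alpha_{ijk}&=\frac{n_j(n_j-1)}{n(n_j+n_k-1)}-\frac{n_in_j}{n(n_i+n_k)}-n_in_jn_kT(n_i),\\
\beta_{ijk}&=\frac{n_jn_k}{n(n_j+n_k-1)}+n_in_jn_kT(n_i).
\end{align*}
If $|\cO|=4$ and $\bP$ is reversible on $\cO$, then
\begin{equation}\label{eq:BKS4}
Q(\n)=\Lambda(\n)\sum_{i,j,k,l\ \mathrm{distinct}}\big[\pi_iP_{ij}P_{ik}P_{il}\,\gamma_{ijkl}+\pi_iP_{ij}P_{ik}P_{jl}\,\delta_{ijkl}\big],
\end{equation}
where
\begin{align*}
\gamma_{ijkl}={}&\frac{n_i}{n}\Big[\frac{n_i-1}{2(n_i+n_j+n_k-1)}+\frac{n_l}{2(n_j+n_k+n_l)}-\frac{n_l(n_i-1)}{(n_k+n_l)(n_i+n_j-1)}\Big]\\
&-n_in_jn_l\big[T(n_l)-T(n_k+n_l)\big],\\
\delta_{ijkl}={}&\frac{n_i}{n}\Big[\frac{n_j}{n_i+n_j+n_k-1}-\frac{n_jn_l}{(n_k+n_l)(n_i+n_j-1)}\Big]
+n_in_jn_l\big[T(n_l)-T(n_k+n_l)\big].
\end{align*}
\end{corollary}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The recursion at leading order}

\begin{lemma}\label{lem:rec}
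The expansion \eqref{eq:expansion} holds for every $\n$. We have $R(\e_i)=\pi_i$ and, for $n\ge2$,
\begin{equation}\label{eq:R}
nR(\n)=\sum_{l:\,n_l>1}n_lR(\n-\e_l)+\sum_{l:\,n_l=1}B_l(\n-\e_l),
\end{equation}
where
\[
B_l(\m)=\sum_{j\in\cO_{\m}}\frac{m_j}{m}\,P_{jl}\,R(\m+\e_j).
\]
\end{lemma}

\begin{proof}
Let $d=|\On|$. The total branch length $L$ of the genealogy is a finite sum of exponential variables, so it has moments of all orders. Given $L$, the number $N$ of mutations is Poisson with mean $\theta L/2$. Observing $d$ alleles requires $N\ge d-1$, so
\[
q(\n)\le\mathbb E\binom{N}{d-1}=\frac{\mathbb E[(\theta L/2)^{d-1}]}{(d-1)!}=O(\theta^{d-1}).
\]
A term of \eqref{eq:q} carrying a factor $\theta$ is therefore $O(\theta^d)$ unless its configuration has only $d-1$ alleles. This leaves
\[
n(n-1)q(\n)=\sum_{l:\,n_l>1}n_l(n_l-1)q(\n-\e_l)
+\theta\sum_{l:\,n_l=1}\ \sum_{j\in\On\setminus\{l\}}P_{jl}\,q(\n-\e_l+\e_j)+O(\theta^d),
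\]
and \eqref{eq:expansion} follows by induction on $n+d$. Now take coefficients of $\theta^{d-1}$ and divide by $(n-1)\Lambda(\n)$. In the first sum $\Lambda(\n-\e_l)/\Lambda(\n)=(n-1)/(n_l-1)$, and in the second $\Lambda(\n-\e_l+\e_j)/\Lambda(\n)=n_j$. The result is \eqref{eq:R}.
\end{proof}

\subsection{Harmonic functions}

Fix a set $\cO$ of at least two alleles. Call $\n$ \emph{interior} if $\On=\cO$. For $l\in\cO$, say that $\n$ lies on \emph{face $l$} if $\On=\cO\setminus\{l\}$. A function $F$, defined on the interior and the faces, is \emph{harmonic} if
\[
nF(\n)=\sum_{l\in\cO}n_lF(\n-\e_l)\qquad\text{for every interior }\n.
\]
Harmonic functions form a vector space. By induction on $n$, each is determined by its values on the faces.

\begin{lemma}\label{lem:harm}
For $i\in\cO$, the function $n_i/n$ is harmonic. For distinct $i,j\in\cO$ and nonempty $A\subseteq\cO\setminus\{i,j\}$, so is $n_in_j\,g_n(n_A)$.
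\end{lemma}

\begin{proof}
The first claim is the identity $n_i(n_i-1)+(n-n_i)n_i=(n-1)n_i$. For the second, let $F(\n)=n_in_jg_n(n_A)$, $r=n_A$ and $s=n-r$. Separating the alleles outside $A$ from those in $A$ gives
\begin{align*}
\sum_{l\in\cO}n_lF(\n-\e_l)
&=n_in_j\big[(n_i-1)+(n_j-1)+(s-n_i-n_j)\big]g_{n-1}(r)+n_in_j\,r\,g_{n-1}(r-1)\\
&=n_in_j\big[(s-2)g_{n-1}(r)+r\,g_{n-1}(r-1)\big].
\end{align*}
By Fact~\ref{fact:g} in the Appendix, this equals $nF(\n)$.
\end{proof}

\subsection{A covariance on the boundary}

The next proposition is the main step. For distinct $i,l\in\cO$, put
\[
v_{il}=\pi_i\prod_{k\in\cO\setminus\{i,l\}}P_{ik}.
\]

\begin{proposition}\label{prop:cov}
Suppose that $R=S_{\cO\setminus\{l\}}$ on face $l$ for every $l\in\cO$. Let $C$ be a harmonic function whose values on each face $l$ are
\begin{equation}\label{eq:cov}
C(\n)=\sum_{\substack{i<j\\ i,j\in\cO\setminus\{l\}}}(v_{il}-v_{jl})(P_{il}-P_{jl})\,\frac{n_in_j}{n(n+1)}.
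\end{equation}
Then $R=S_{\cO}-C$ in the interior.
\end{proposition}

\begin{proof}
By \eqref{eq:R}, the function equal to $R$ in the interior and to $B_l$ on each face $l$ is harmonic. By Lemma~\ref{lem:harm}, so is $S_{\cO}-C$. It thus suffices to show that $S_{\cO}-B_l=C$ on face $l$. If $\n$ lies on that face, so does $\n+\e_j$ for each $j\in\cO\setminus\{l\}$, and the hypothesis gives $R(\n+\e_j)$. With $i$ and $j$ ranging over $\cO\setminus\{l\}$, we obtain
\[
S_{\cO}(\n)-B_l(\n)=\sum_j\frac{n_j}{n}P_{jl}\Big(v_{jl}-\frac{v_{jl}+\sum_in_iv_{il}}{n+1}\Big)
=\sum_{i,j}P_{jl}(v_{jl}-v_{il})\,\frac{n_in_j}{n(n+1)}.
\]
Combining the terms $(i,j)$ and $(j,i)$ gives \eqref{eq:cov}.
\end{proof}

The right side of \eqref{eq:cov} is $\operatorname{Cov}(v_{Il},P_{Il})/(n+1)$, where $I$ is the allele of a uniformly chosen member of the sample.

\subsection{Proofs of Theorems \ref{thm:2} and \ref{thm:3} ($|\cO|\le3$)}

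\begin{proof}[Proof of Theorem~\ref{thm:2}]
For one allele, \eqref{eq:R} gives $R(n\e_i)=R(\e_i)=\pi_i$. For two alleles, Proposition~\ref{prop:cov} then applies with $C=0$, because the sum in \eqref{eq:cov} is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3} and Corollary~\ref{cor:3}]
Theorem~\ref{thm:2} supplies the hypothesis on $R$ in Proposition~\ref{prop:cov}. Let $C$ be the sum in \eqref{eq:3}, which is harmonic by Lemma~\ref{lem:harm}. On face $l$, the factor $n_in_j$ removes every pair except $\{i,j\}=\cO\setminus\{l\}$. For this pair, $v_{il}-v_{jl}=\pi_iP_{ij}-\pi_jP_{ji}$ and $g_n(n_l)=g_n(0)=1/(n(n+1))$. So \eqref{eq:cov} holds, and $R=S_{\cO}-C$. If $\bP$ is reversible on $\cO$, then $C=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:4} ($|\cO|=4$)}

Reversibility passes to subsets of $\cO$, so Corollary~\ref{cor:3} supplies the hypothesis on $R$ in Proposition~\ref{prop:cov}. Let $C$ be the sum in \eqref{eq:4}, which is harmonic by Lemma~\ref{lem:harm}. On face $l$, the factor $n_in_j$ removes every pair containing $l$. For each other pair $\{i,j\}$, the bracket in \eqref{eq:4} becomes
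\[
g_n(n_k)+g_n(0)-g_n(n_k)=\frac1{n(n+1)}.
\]
Reversibility gives $v_{il}-v_{jl}=\pi_iP_{ij}(P_{ik}-P_{jk})$, and hence $c_{ij}=(v_{il}-v_{jl})(P_{il}-P_{jl})$. So \eqref{eq:cov} holds, and $R=S_{\cO}-C$. \qed

\subsection{Proof of Corollary \ref{cor:BKS}}

We regroup the sums in \eqref{eq:BKS3} and \eqref{eq:BKS4}. For three alleles, the definitions and \eqref{eq:T} give
\[
\beta_{ijk}=n_jn_k\,g_n(n_i),\qquad \alpha_{ijk}+\beta_{ijk}=\frac{n_j}{n}\cdot\frac{n_k}{n_i+n_k}.
\]
For fixed $j$, the last expression sums to $n_j/n$ over the two orderings of $i,k$. The sum in \eqref{eq:BKS3} is therefore
\[
S_{\cO}(\n)-\sum_{i,j,k\ \mathrm{distinct}}(\pi_jP_{jk}-\pi_kP_{kj})P_{ji}\,\beta_{ijk}.
\]
Combining the terms that differ by the exchange of $j$ and $k$ gives \eqref{eq:3}.

For four alleles, the definitions and \eqref{eq:T} give
\begin{align}
\delta_{ijkl}&=n_in_j\Big[g_n(n_l)-\frac{n_l}{n_k+n_l}\,g_n(n_k+n_l)\Big],\label{eq:delta}\\
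\gamma_{ijkl}+\delta_{ijkl}&=\frac{n_i}{n}\Big[\frac{n_i+2n_j-1}{2(n_i+n_j+n_k-1)}+\frac{n_l}{2(n_j+n_k+n_l)}-\frac{n_l}{n_k+n_l}\Big].\notag
\end{align}
Fix $i$ and sum the last bracket over the six orderings of $j,k,l$. The first fraction contributes $3$ (exchange $j$ and $k$), the second contributes $1$, and the third contributes $-3$ (exchange $k$ and $l$). Thus $\gamma+\delta$ sums to $n_i/n$, and the sum in \eqref{eq:BKS4} is
\[
S_{\cO}(\n)-\sum_{i,j,k,l\ \mathrm{distinct}}\pi_iP_{ij}P_{ik}(P_{il}-P_{jl})\,\delta_{ijkl}
=S_{\cO}(\n)-\sum_{i<j}c_{ij}\,(\delta_{ijkl}+\delta_{ijlk}).
\]
Here we combined the terms that differ by the exchange of $i$ and $j$, which fixes both $\pi_iP_{ij}$ and $\delta_{ijkl}$. By \eqref{eq:delta}, the right side is \eqref{eq:4}. \qed

\section{Cases in which the corrections vanish}\label{sec:vanish}

Suppose that mutation is parent-independent on $\cO$, so that $P_{il}=P_{jl}$ for distinct $i,j,l\in\cO$. Then the right side of \eqref{eq:cov} is zero. Induction on $|\cO|$ gives $R=S_{\cO}$ for any number of observed alleles, which recovers the parent-independent formula of \cite{JS}.

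It is remarked in \cite[Section 1]{BKS} that this formula fails for four alleles without parent independence. Theorem~\ref{thm:4} shows that there are exceptions. Take $K=4$ and $P_{12}=P_{21}=2/5$, and let all other off-diagonal entries be $1/5$. This matrix is symmetric, hence reversible, and it is not parent-independent. Yet all six $c_{ij}$ vanish, so $R=S_{\cO}$.

\section*{Appendix}

\begin{fact}\label{fact:g}
If $r\ge1$ and $s=n-r\ge2$, then $n\,g_n(r)=(s-2)\,g_{n-1}(r)+r\,g_{n-1}(r-1)$.
\end{fact}

\begin{proof}
Put $f_n(r)=(n-r)(n-r-1)g_n(r)$. After multiplication by $s(s-1)$, the claim reads
\begin{equation}\label{eq:f}
nf_n(r)=sf_{n-1}(r)+rf_{n-1}(r-1).
\end{equation}
For all $n\ge2$ and $0\le r\le n-1$, we have
\[
f_n(r)=1+\frac rn-2u_n(r),\qquad\text{where}\quad u_n(r)=\frac{1+r(H_n-H_r)}{n-r+1}.
\]
For $1\le r\le n-2$ this is \eqref{eq:g}, since the numerator of $u_n(r)$ equals $r(H_n-H_{r-1})$ whenever $r\ge1$. At $r=0$ both sides equal $(n-1)/(n+1)$, and at $r=n-1$ both vanish.

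The functions $1$ and $r/n$ satisfy \eqref{eq:f}, because $s+r=n$ and $sr+r(r-1)=r(n-1)$. So does $u$: with $D=H_{n-1}-H_{r-1}$,
\[
s\,u_{n-1}(r)+r\,u_{n-1}(r-1)=rD+r\,\frac{1+(r-1)D}{s+1}=\frac{r(1+nD)}{s+1}=n\,u_n(r).\qedhere
\]
\end{proof}

\end{document}
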